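\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[square,comma,sort&compress,numbers]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{deff}{Definition}
\newtheorem{cond}{Condition}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
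\newcommand{\bx}{{\bf x}}
\newcommand{\bOm}{{\bm\Omega}}
\newcommand{\bPi}{{\bm\Pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Tracy--Widom law for the unified CCA and F matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bZ=\bT^{1/2}\bX$, where $\bT$ is positive definite and $\bX$ has independent standardized entries with bounded moments, and let $\bU_1,\bU_2$ be isometries with orthogonal ranges. Han, Pan and Yang proved that the largest eigenvalue of
$$\bOm=(\bZ\bU_2\bU_2^T\bZ^T)^{-1}\bZ\bU_1\bU_1^T\bZ^T$$
has a Tracy--Widom limit when the dimensions are comparable. This paper gives a short proof of their theorem under the same assumptions. In particular, the isometries are arbitrary and the third moments need not vanish.

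The proof is one Lindeberg replacement of the rows of $\bX$, at one spectral parameter. It uses no local law and no rigidity estimate. The bounds needed for the replacement are built into the test function, and have to be verified for Gaussian data only. Apart from textbook facts, the sole input is Johnstone's theorem for the Gaussian case.
\end{abstract}

\section{Introduction}

Many procedures of multivariate analysis reject a null hypothesis when the largest root of a determinantal equation is too big. If the number of variables is comparable to the sample size, the classical approximations to the null distribution fail, and the law of Tracy and Widom \cite{TW} takes their place. Johnstone \cite{J08} proved this for two independent Wishart matrices of even dimension. Han, Pan and Zhang \cite{HPZ} extended it to F matrices formed from two independent non-Gaussian samples.

Han, Pan and Yang \cite{HPY} then established the Tracy--Widom limit for the unified model
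\begin{equation}\label{model}
\bOm=(\bZ\bU_2\bU_2^T\bZ^T)^{-1}\bZ\bU_1\bU_1^T\bZ^T,
\end{equation}
in which $\bU_1\bU_1^T$ and $\bU_2\bU_2^T$ project onto any two orthogonal subspaces. Coordinate subspaces give the F matrix. The row space of a second data matrix and its complement give canonical correlation analysis (CCA), and other choices give the test matrices of MANOVA and of the multivariate linear model. The difficulty is that $\bZ\bU_1$ and $\bZ\bU_2$, though uncorrelated, are in general dependent.

The proof in \cite{HPY} linearizes $\bOm$ and makes three comparisons with the Gaussian case. The first follows Knowles and Yin \cite{KY} and yields an anisotropic local law by induction on the spectral scale. The second yields an averaged local law, which locates the largest eigenvalue. The third is a Green function comparison in the manner of \cite{EYY}. Each of them needs an additional expansion for the third moments. The later work that we know also rests on local laws or rigidity for the non-Gaussian matrix. Yang \cite{Yang} treated CCA under a much weaker tail condition when both data matrices are generated from independent entries, Fan and Johnstone \cite{FJ} treated covariance estimators with an indefinite diagonal weight, and Li \cite{Li} treated a regularized CCA statistic. For sample covariance matrices with dependent coordinates, the recent proofs of Chen and Lyu \cite{CL} and of Ma, Fan and Misiakiewicz \cite{MFM} likewise start from an optimal local law.

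We show that the theorem of \cite{HPY} can be proved without a local law. Three observations make this possible.

First, the eigenvalues of $\bOm$ depend only on the row space of the data. The effect of appending a row $\bx$ is described exactly by a few quadratic forms in $\bx$, all derived from one Schur complement $\bQ$. This applies in particular to a smooth count of \emph{all} eigenvalues above a threshold, so that outliers need no separate argument.

Secondly, to replace a row by a Gaussian one we only need to control the trace and the entries of $\bQ$. We multiply the test function by a smooth cutoff of these quantities. Where the control holds we can expand, and where it fails the test function vanishes with high probability. The comparison is therefore valid without any prior estimate. Applied to the cutoff itself, it transfers the control from Gaussian to general data.

Thirdly, the Gaussian estimate is needed only at the edge. There the quadratic equation for the Stieltjes transform has a double root, and a single integration by parts gives the bound.

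Several of the tools are borrowed. Replacing a whole row or column and expanding in quadratic forms is the method of Pillai and Yin \cite{PY}, who use it together with a local law. Cutoffs inside a Lindeberg test function appear in Tao and Vu \cite{TV}, and deducing resolvent bounds from the Gaussian case is the theme of \cite{KY}. Our cutoff is a version of the smooth maximum in \cite{Ch,CCK}. The integration by parts is a simple case of the loop equation method of Bourgade, Mody and Pain \cite{BMP}. What we add is a test function for which one comparison supplies both the estimates and the limit law.

Section \ref{main} states the theorem. Section \ref{outline} deduces it from three lemmas and a comparison theorem, and Sections \ref{pfconst}--\ref{pfcomp} prove these four statements.

\section{Main result on $\bOm$}\label{main}

Let $\bZ=\bT^{1/2}\bX$, where $\bT$ is an $M_1\times M_1$ positive definite matrix and $\bX=(X_{ij})$ is a real $M_1\times N$ matrix. Let $\bU_1$ and $\bU_2$ have sizes $N\times N_1$ and $N\times(N-N_2)$, with $N_1\le N_2$ and
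\begin{equation}\label{iso}
\bU_1^T\bU_1=\bI_{N_1},\qquad \bU_2^T\bU_2=\bI_{N-N_2},\qquad \bU_1^T\bU_2=0.
\end{equation}
The pair $(\bU_1,\bU_2)$ may be random if it is independent of $\bX$, and then (\ref{iso}) need only hold with probability tending to one. We abbreviate
$$p=M_1,\qquad n=N_1,\qquad m=N-N_2,\qquad K=m+n.$$

\begin{cond}\label{cond}
The $X_{ij}$ are independent, not necessarily identically distributed, with $\E X_{ij}=0$ and $\E X_{ij}^2=v_i^2>0$. For each $k$ there is a constant $C_k$ such that $\E|X_{ij}/v_i|^k\le C_k$ for all $i,j,N$.
\end{cond}

Let $F$ be the Marchenko--Pastur law with density
$$\frac{n}{2\pi p\lambda}\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}\quad\text{on }[\lambda_-,\lambda_+],\qquad \lambda_\pm=\frac{(\sqrt m\pm\sqrt p)^2}{n}.$$
It is the law associated with $n^{-1}\bX\bU_2\bU_2^T\bX^T$ when the variances equal one.

\begin{thm}[Han, Pan and Yang {\cite[Theorem 2.1]{HPY}}]\label{TW}
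Assume Condition \ref{cond}. Suppose that $\liminf N/(M_1+N_2)>1$, that $N_1/N_2$ and $M_1/(N-N_2)$ stay away from $0$, and that $N_1/M_1$ stays away from $0$ and $\infty$. Let $c_N\in(0,\lambda_-)$ solve
\begin{equation}\label{cN}
\int\Big(\frac{c_N}{\lambda-c_N}\Big)^2dF(\lambda)=\frac np,
\end{equation}
and put
\begin{equation}\label{musigma}
\mu_N=\frac1{c_N}\Big(1+\frac pn\int\frac{c_N}{\lambda-c_N}\,dF(\lambda)\Big),\qquad
\frac1{\sigma_N^3}=\frac1{c_N^3}\Big(1+\frac pn\int\Big(\frac{c_N}{\lambda-c_N}\Big)^3dF(\lambda)\Big).
\end{equation}
Then $\bOm$ is well defined with probability tending to one, and its largest eigenvalue $\lambda_1$ satisfies
\begin{equation}\label{limit}
\lim_{N\to\infty}\Prob\big(\sigma_NN_1^{2/3}(\lambda_1-\mu_N)\le s\big)=F_1(s),\qquad s\in\R,
\end{equation}
where $F_1$ is the Tracy--Widom distribution function of type one.
\end{thm}

\begin{rmk}
We have made two conventions explicit, following \cite{HPZ}, where (\ref{cN})--(\ref{musigma}) also appear. The moment bounds are uniform, and $F$ is the Marchenko--Pastur law at the actual dimension ratio. (The arXiv text of \cite{HPY} attaches $F$ to the inverse matrix, but its range for $c_N$ is that of the Marchenko--Pastur law itself.) In \cite{HPZ} the two sums of squares in $\bOm$ are divided by $m$ and $n$, and $F$ has mean one. That normalization multiplies $\lambda_1,\mu_N$ by $m/n$ and $c_N,\sigma_N$ by $n/m$, so it leaves (\ref{limit}) unchanged.
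\end{rmk}

\begin{rmk}\label{reduce}
Multiplying $\bZ$ on the left by an invertible matrix does not change the eigenvalues of $\bOm$. We therefore take $\bT=\bI$ and $v_i=1$. We also take $\bU_1,\bU_2$ deterministic. Indeed, if (\ref{limit}) holds for every deterministic sequence satisfying (\ref{iso}), then it holds uniformly over such sequences, and the random case follows by conditioning.
\end{rmk}

The constants have a closed form. The assumptions imply that $p,n,m$ and $m-p$ are all of order $N$. Define $\gamma,\varphi\in(0,\pi)$ by
$$\sin^2\frac\gamma2=\frac pK,\qquad \sin^2\frac\varphi2=\frac nK.$$
Then $\gamma$, $\varphi$ and $\pi-\gamma-\varphi$ are bounded below by a positive constant. Set
\begin{equation}\label{tilde}
\tilde\mu=2\log\tan\frac{\varphi+\gamma}2,\qquad
\tilde\sigma^3=\frac{16}{K^2\sin^2(\varphi+\gamma)\sin\varphi\sin\gamma}.
\end{equation}

\begin{lem}\label{const}
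Equation (\ref{cN}) has exactly one solution in $(0,\lambda_-)$. Moreover $\mu_N=e^{\tilde\mu}$ and $\sigma_Nn^{2/3}\mu_N=1/\tilde\sigma$.
\end{lem}

This equivalence is known \cite[Section 5]{HPZ}. A brief derivation is included in Section \ref{pfconst}.

\section{Proof of Theorem \ref{TW}}\label{outline}

\subsection{Outline, notation and quoted results}

Let $\bX^0$ be a $p\times N$ matrix of independent standard Gaussian variables. We shall define a smooth count $\cN$ of the eigenvalues above a threshold, and a cutoff $\Xi$. Lemma \ref{gauss} says that $\Xi(\bX^0)=1$ with probability tending to one. Theorem \ref{comp} compares $\bX$ with $\bX^0$ for test functions containing the factor $\Xi$. The two together reduce (\ref{limit}) to the Gaussian case.

Throughout, $N$ is large, $c$ and $C$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$. We write $|\bv|$ for the Euclidean norm, and $\|\bA\|$, $\|\bA\|_F$, $\|\bA\|_1$ for the operator, Frobenius and trace norms. Also $\|\bA\|_\infty=\max_{\mu,\nu}|A_{\mu\nu}|$. Real and imaginary parts of matrices are taken entrywise. Recall that $\|\bA\|_F$ and $\sum_\mu|A_{\mu\mu}|$ are both at most $\|\bA\|_1$.

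\begin{deff}
An event holds with high probability if, for each fixed $D$, its complement has probability $O(N^{-D})$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le N^\epsilon b$ with high probability for each fixed $\epsilon>0$. These bounds are always uniform in the indices and deterministic matrices involved.
\end{deff}

Besides the Marchenko--Pastur equation, used in Lemma \ref{const}, we quote three facts. In the first two, $\bA_1\sim W_p(\bI,n)$ and $\bA_2\sim W_p(\bI,m)$ are independent Wishart matrices.

\begin{itemize}
\item[(F1)] \cite[Theorem 1]{J08}. Let $p\to\infty$ through even values, with $m/p$ and $n/p$ tending to limits in $(1,\infty)$ and $(0,\infty)$. Then $(\log\lambda_{\max}(\bA_2^{-1}\bA_1)-\tilde\mu)/\tilde\sigma$ converges in distribution to $F_1$, where (\ref{tilde}) is evaluated at $(p-\frac12,n-\frac12,K-1)$ in place of $(p,n,K)$.

\item[(F2)] \cite[Section 13.2]{And}. Put $r=\min(p,n)$, $a=|n-p|$ and $b=m-p$. The $r$ nonzero eigenvalues of $(\bA_1+\bA_2)^{-1}\bA_1$, in random order, have a density $\rho$ on $(0,1)^r$ proportional to
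$$\prod_j\theta_j^{(a-1)/2}(1-\theta_j)^{(b-1)/2}\prod_{j<k}|\theta_j-\theta_k|.$$

\item[(F3)] \cite[Lemma B.26]{BS}. If $\bx^T$ is a row of $\bX$ or $\bX^0$ and $\bA$ is a deterministic complex matrix, then $\E|\bx^T\bA\bx-\tr\bA|^k\le C_k'\|\bA\|_F^k$ for every $k\ge2$. Consequently $\bx^T\bA\bx-\tr\bA\prec\|\bA\|_F$ and $\bx^T\bA\bx\prec\|\bA\|_1$.
\end{itemize}

\subsection{A Schur complement}

Put $\bP_i=\bU_i\bU_i^T$ and $\bP=\bP_1+\bP_2$. Let $\bY$ be any real matrix with $N$ columns. Choose an $N\times d$ matrix $\bW$ whose columns form an orthonormal basis of the row space of $\bY\bP$, and let $\theta_1\ge\dots\ge\theta_d$ be the eigenvalues of $\bJ=\bW^T\bP_1\bW$. They lie in $[0,1]$. If $\bY\bP_2\bY^T$ is invertible, then $d$ is the number of rows of $\bY$, and $(\bY\bP_2\bY^T)^{-1}\bY\bP_1\bY^T$ is similar to $(\bI-\bJ)^{-1}\bJ$. For $\bY=\bX$ this gives $\lambda_1=\theta_1/(1-\theta_1)$.

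Define
$$\theta_\pm=\sin^2\frac{\varphi\pm\gamma}2,\qquad \ell(z)=(m-p)z-(n-p)(1-z).$$
The edge $\theta_+$ stays away from $0$ and $1$. Since $\ell(z)/K=z\cos\gamma-\sin\frac{\varphi+\gamma}2\sin\frac{\varphi-\gamma}2$, we have
\begin{equation}\label{ell}
\ell(\theta_+)=\tfrac12K\sin\gamma\sin(\varphi+\gamma)\asymp N.
\end{equation}
Fix a deterministic real threshold $t=\theta_++O(N^{-2/3})$ and set
$$z=t+\ii\eta,\qquad \eta=N^{-2/3}(\log N)^{-3}.$$
The matrix $\bB=z\bP-\bP_1$ satisfies $\|\bB\|\le1$ and $\bW^T\bB\bW=z-\bJ$. Our basic objects are
\begin{equation}\label{Q}
\bL=\bP-\bW(z-\bJ)^{-1}\bW^T\bB,\qquad \bQ=\bB\bL=\bB-\bB\bW(\bW^T\bB\bW)^{-1}\bW^T\bB.
\end{equation}
We measure the size of the complex symmetric matrix $\bQ$ by
$$u=\eta\big(\tr\bQ-\tfrac12\ell(z)\big),\qquad \Lambda=\max\{|u|,\|\bQ\|_\infty\}.$$
Finally, with $G=\sum_j(z-\theta_j)^{-1}$ and $h(y)=\frac2\pi\int_y^\infty(1+w^2)^{-2}dw$, the smooth count of the eigenvalues above $t$ is
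\begin{equation}\label{count}
\cN=\sum_jh\Big(\frac{t-\theta_j}\eta\Big)=\frac1\pi\Big(\sum_j\arg(z-\theta_j)-\eta\,\Re G\Big).
\end{equation}
Arguments are taken in $(0,\pi)$. The second equality is the formula $\pi h(y)=\arg(y+\ii)-y/(1+y^2)$.

\begin{lem}\label{alg}
The following statements hold for every $\bY$.
\begin{itemize}
\item[(i)] $\Im\bQ=\eta\bL^*\bL$ and $\partial_z\bQ=\bL^T\bL$. In particular $|\bQ\be_\mu|^2\le|\bL\be_\mu|^2\le\Lambda/\eta$ for every coordinate vector $\be_\mu$.
\item[(ii)] If $|u|\le\log^3N$, then $\Re\tr\bQ\asymp N$, $\Im\tr\bQ\prec N^{2/3}$ and $\|\bQ\|_F\le\|\bL\|_F\prec N^{2/3}$.
\item[(iii)] If $d=p$, then $\tr\bQ=\ell(z)-z(1-z)G$, and
$$\Sigma:=\sum_j\frac{\eta^2}{|z-\theta_j|^2}\le C(1+|u|).$$
\item[(iv)] Append a row $\bx^T$ to $\bY$, and mark the new quantities by $+$. Then $|u^+-u|\le1$. If $\bx^T\bQ\bx\ne0$, then
\begin{equation}\label{update}
\bQ^+-\bQ=-\frac{\bQ\bx\bx^T\bQ}{\bx^T\bQ\bx},\qquad
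\pi(\cN^+-\cN)=\arg(\bx^T\bQ\bx)-\Re\frac{\eta\,\bx^T\bL^T\bL\bx}{\bx^T\bQ\bx}.
\end{equation}
\end{itemize}
\end{lem}

\begin{lem}[Gaussian estimate]\label{gauss}
$\Prob(\Lambda(\bX^0)\le\log N)\to1$.
\end{lem}

\subsection{The comparison theorem}

Let $S_1,\dots,S_q$, where $q=2N^2+2$, list the real and imaginary parts of $u$ and of the entries of $\bQ$, and let $S_0=\cN$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The cutoff is
$$\Xi=\chi(\psi),\qquad \psi=\frac1q\sum_{\alpha=1}^q\cosh\frac{S_\alpha}{\log N}.$$
We have $\cosh1<2$, while $\psi\le3$ forces $|S_\alpha|\le\log N\log(6q)$ for all $\alpha\ge1$. Hence
\begin{equation}\label{support}
\Xi=1\ \text{ if }\Lambda\le\log N,\qquad \Xi=0\ \text{ if }\Lambda\ge3\log^2N.
\end{equation}

\begin{thm}\label{comp}
Let $\Phi$ be either $\Xi$ or $\Xi\,\chi(6\cN)$. Then $\E\Phi(\bX)-\E\Phi(\bX^0)\prec N^{-1/3}$.
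\end{thm}

\subsection{Universality at the right edge}

We now deduce Theorem \ref{TW}. Consider $\bX^0$ first. The matrices $\bX^0\bP_i(\bX^0)^T$ are independent Wishart matrices, and by passing to subsequences we may assume that the dimension ratios converge and that $p$ has a fixed parity. A bounded change of $p,n,K$ moves $\tilde\mu$ by $O(N^{-1})$ and multiplies $\tilde\sigma\asymp N^{-2/3}$ by $1+O(N^{-1})$. So (F1) and Lemma \ref{const} give (\ref{limit}) for even $p$. As the maximum of a Rayleigh quotient, $\lambda_1$ cannot decrease when a row is appended. Bracketing between $p-1$ and $p+1$, as suggested in \cite[Section 2.2]{J08}, then gives (\ref{limit}) for odd $p$.

Next, $\bX\bP_2\bX^T$ is invertible with high probability. To see this, let $\bx_i^T$ be the rows of $\bX$, and let $\bPi_i$ project onto the orthogonal complement of $\{\bP_2\bx_j:j\ne i\}$ in the range of $\bP_2$. This projection is independent of $\bx_i$, with $\tr\bPi_i\ge m-p$ and $\|\bPi_i\|_F\le\sqrt N$. By (F3), all the $\bx_i^T\bPi_i\bx_i$ are positive with high probability, and then the $\bP_2\bx_i$ are linearly independent. In particular $d=p$.

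Fix $s'<s$. Let $t'<t$ be the values of $\theta_1$ at which $\sigma_Nn^{2/3}(\lambda_1-\mu_N)$ equals $s'$ and $s$. By Lemma \ref{const}, $\mu_N=\theta_+/(1-\theta_+)$ and $\sigma_N\asymp1$. Hence $t=\theta_++O(N^{-2/3})$ and $t-t'\asymp N^{-2/3}$. We use this $t$ as the threshold, and claim that whenever $d=p$,
\begin{equation}\label{sandwich}
\Xi\,\mathbf 1(\theta_1\le t')\le\Xi\,\chi(6\cN)\le\mathbf 1(\theta_1\le t).
\end{equation}
If $\theta_1>t$, then $\cN\ge h(0)=1/2$, which proves the second inequality. For the first, suppose that $\theta_1\le t'$ and $\Xi\ne0$. Since $h(y)\le y^{-1}(1+y^2)^{-1}$ for $y>0$, Lemma \ref{alg}(iii) and (\ref{support}) give
$$\cN\le\frac{\eta}{t-t'}\,\Sigma\le\frac{C\log^2N}{\log^3N}\le\frac13,$$
so that $\chi(6\cN)=1$.

By Lemma \ref{gauss} and (\ref{support}), $\E\Xi(\bX^0)\to1$. Theorem \ref{comp} with $\Phi=\Xi$ then shows that $\E\Xi(\bX)\to1$. Now take expectations in (\ref{sandwich}) for both matrices, and apply Theorem \ref{comp} to the middle term. This yields
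$$\limsup_{N\to\infty}\Prob(\theta_1(\bX)\le t')\le F_1(s),\qquad \liminf_{N\to\infty}\Prob(\theta_1(\bX)\le t)\ge F_1(s').$$
As $s'<s$ are arbitrary and $F_1$ is continuous, (\ref{limit}) follows. \qed

\section{Proof of Lemma \ref{const}}\label{pfconst}

For $0<x<\lambda_-$ put $g(x)=\int(\lambda-x)^{-1}dF(\lambda)$ and $f(x)=1/x+(p/n)g(x)$. Then (\ref{cN})--(\ref{musigma}) say that
$$f'(c_N)=0,\qquad \mu_N=f(c_N),\qquad \sigma_N^{-3}=\tfrac12f''(c_N).$$
The derivative $f'$ increases strictly from $-\infty$ to $+\infty$, so $c_N$ exists and is unique. The Marchenko--Pastur equation $x=-1/g+m/(n+pg)$, see \cite[Chapter 3]{BS}, becomes
\begin{equation}\label{quad}
nf(1+f)x^2-\beta(f)x+K-p=0,\qquad \beta(f)=(K+n-p)f+n-p.
\end{equation}
Put $H(x)=2nf(1+f)x-\beta(f)$. Completing the square gives
\begin{equation}\label{disc}
H^2=\beta(f)^2-4n(K-p)f(1+f)=(m-p)^2(f-f_+)(f-f_-),
\end{equation}
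where
$$f_\pm=\Big(\frac{\sqrt{nm}\pm\sqrt{p(K-p)}}{m-p}\Big)^2=\Big(\frac{\sin\varphi\pm\sin\gamma}{\cos\varphi+\cos\gamma}\Big)^2=\tan^2\frac{\varphi\pm\gamma}2.$$
Differentiating (\ref{quad}) at $c_N$ shows that $H(c_N)=0$, so $\mu_N$ is $f_+$ or $f_-$. The function $f$ takes every value above $\mu_N$, and by (\ref{disc}) it takes none in $(f_-,f_+)$. Thus $\mu_N=f_+=e^{\tilde\mu}$. Differentiating (\ref{disc}) twice at $c_N$ gives
$$4n^2\mu_N^2(1+\mu_N)^2=(m-p)^2(f_+-f_-)\,\sigma_N^{-3}=K^2\sin\varphi\sin\gamma\;\sigma_N^{-3}.$$
Since $4\mu_N/(1+\mu_N)^2=\sin^2(\varphi+\gamma)$, this is the identity $(\sigma_Nn^{2/3}\mu_N)^{-3}=\tilde\sigma^3$. \qed

\section{Proof of Lemma \ref{alg}}\label{pfalg}

(i) We have $\bP\bL=\bL$ and $\bW^T\bB\bL=0$, and the columns of $\bL-\bP$ lie in the complex span of the real matrix $\bW$. Hence $\bQ=\bL^T\bB\bL=\bL^*\bB\bL$. The last expression gives $\Im\bQ=(\bQ-\bQ^*)/2\ii=\eta\bL^*\bL$. The columns of $\partial_z\bL$ also lie in the span of $\bW$, so differentiating $\bL^T\bB\bL$ leaves only $\bL^T\bP\bL=\bL^T\bL$. The final assertion follows from $\|\bB\|\le1$.

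(ii) Here $\tr\bQ=\frac12\ell(z)+u/\eta=\frac12\ell(\theta_+)+O_\prec(N^{2/3})$. Now use (\ref{ell}) and $\|\bL\|_F^2=\Im\tr\bQ/\eta$.

(iii) We have $\tr\bB=Kz-n$ and $\bW^T\bB^2\bW=z(1-z)-(1-2z)(z-\bJ)$. Therefore
$$\tr\bQ=Kz-n+(1-2z)p-z(1-z)G=\ell(z)-z(1-z)G.$$
It follows that
$$\Sigma=-\eta\,\Im G=\Im\frac{u}{z(1-z)}-\eta\,\Im\frac{\ell(z)}{2z(1-z)}.$$
The last fraction is real on the real axis and has derivative $O(N)$ near $\theta_+$. So $\Sigma\le C(|u|+N\eta^2)\le C(|u|+1)$.

(iv) If $\bP\bx$ lies in the span of $\bW$, then nothing changes and $\bQ\bx=0$. Otherwise $\bL\bx\ne0$, so that $\Im(\bx^T\bQ\bx)=\eta|\bL\bx|^2>0$. The last expression in (\ref{Q}) is unchanged if $\bW$ is replaced by any basis of its complex span. For the enlarged space we take the basis $\bV=(\bW,\bL\bx)$, for which
$$\bV^T\bB\bV=\begin{pmatrix}z-\bJ&0\\0&\bx^T\bQ\bx\end{pmatrix}.$$
This proves the formula for $\bQ^+$. Taking traces, we get $|u^+-u|\le\eta|\bQ\bx|^2/(\eta|\bL\bx|^2)\le1$.

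The basis $\bV$ differs from the real basis $(\bW,\bP\bx)$ by a matrix of determinant one. Hence, for all $z$ in the upper half-plane,
$$\prod_{j=1}^{d+1}(z-\theta_j^+)=\kappa\;\bx^T\bQ(z)\bx\;\prod_{j=1}^d(z-\theta_j),$$
with $\kappa>0$ independent of $z$. By (i), logarithmic differentiation gives $G^+-G=\bx^T\bL^T\bL\bx/\bx^T\bQ\bx$. Furthermore,
$$\sum_j\arg(z-\theta_j^+)-\sum_j\arg(z-\theta_j)=\arg(\bx^T\bQ\bx)$$
up to a multiple of $2\pi$, which is constant in $z$ by continuity. The multiple is zero, because the left side tends to $\pi/2$ as $z\to\ii\infty$ and the right side lies in $(0,\pi)$. Substitution in (\ref{count}) completes the proof. \qed

\section{Proof of Lemma \ref{gauss}}\label{pfgauss}

In this section $\bY=\bX^0$. Then $d=p$ almost surely, and the nonzero $\theta_j$ have the density $\rho$ in (F2).

\subsection{The trace}

Let $\tilde G=\sum_{j\le r}(z-\theta_j)^{-1}$ and $\tilde\ell(z)=bz-a(1-z)$. These equal $G$ and $\ell$ if $p\le n$. If $p>n$, then $G=\tilde G+a/z$ and $\ell=\tilde\ell+2a(1-z)$. In both cases Lemma \ref{alg}(iii) gives
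$$u/\eta=\tfrac12\tilde\ell(z)-z(1-z)\tilde G.$$
Put
$$v(\theta)=\frac{\theta(1-\theta)}{z-\theta}=\frac{z(1-z)}{z-\theta}+\theta+z-1.$$
As a function of $\theta_j$, the product $v(\theta_j)\bar u^2\rho$ is absolutely continuous and vanishes at $0$ and $1$. Thus $\sum_j\int\partial_j(v(\theta_j)\bar u^2\rho)=0$. Written out, this is
\begin{equation}\label{loop}
\E\Big[\mathcal D\,\bar u^2+\sum_j\frac{\theta_j(1-\theta_j)}{(z-\theta_j)^2}\,\bar u^2+4\bar u\sum_jv(\theta_j)\,\partial_j\bar u\Big]=0,
\end{equation}
where the sums run up to $r$ and, with $v'(\theta_j)$ as the diagonal terms,
$$\mathcal D=\sum_{j,k}\frac{v(\theta_j)-v(\theta_k)}{\theta_j-\theta_k}-\sum_j\frac{\tilde\ell(\theta_j)}{z-\theta_j}
=z(1-z)\tilde G^2-\tilde\ell(z)\tilde G+r(K-r).$$
Here we used $r+a+b=K-r$. The discriminant of this quadratic in $\tilde G$ is
$$\tilde\ell(z)^2-4r(K-r)z(1-z)=K^2z^2-2\big(K(p+n)-2pn\big)z+a^2=K^2(z-\theta_+)(z-\theta_-).$$
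It is $O(N^{4/3})$ because $z$ is near the edge. Completing the square therefore gives
$$\eta^2z(1-z)\mathcal D=u^2+O(1).$$
Multiply (\ref{loop}) by $\eta^2z(1-z)$, and use $|v|\le1/\eta$ and $|\partial_ju|\le\eta|z-\theta_j|^{-2}$. With Lemma \ref{alg}(iii) we obtain
$$\E|u|^4\le C\,\E\big[|u|^2+\Sigma|u|^2+\Sigma|u|\big]\le C(1+\E|u|^3).$$
Since $u$ is bounded for each fixed $N$, H\"older's inequality gives $\E|u|^4\le C$. Hence $\Prob(|u|>\log N)\to0$.

\subsection{The entries}

Let $\bO$ be Haar distributed on the group of orthogonal matrices commuting with $\bP_1$ and $\bP_2$, independently of $\bX^0$. Replacing $\bX^0$ by $\bX^0\bO$ preserves its law, fixes $u$, and turns $\bQ=\bP\bQ\bP$ into $\bO^T\bQ\bO$. For a fixed real unit vector $\bv$, the pair $(u,\bv^T\bQ\bv)$ thus has the same law as $(u,\bw^T\bQ\bw)$, where
$$\bw=|\bP_1\bv|\frac{\bP_1\bg}{|\bP_1\bg|}+|\bP_2\bv|\frac{\bP_2\bg}{|\bP_2\bg|}$$
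and $\bg$ is an independent standard Gaussian vector.

Condition on a value of $\bX^0$ with $|u|\le\log N$. By Lemma \ref{alg}(ii) and (iii), $\|\bQ\|_F\prec N^{2/3}$, and $\tr\bQ$ and $G$ are $O(N)$. Then
$$\tr\bP_1\bQ=(z-1)n-(z-1)^2(zG-p)\quad\text{and}\quad\tr\bP_2\bQ=\tr\bQ-\tr\bP_1\bQ$$
are $O(N)$ too, while $\tr\bP_1\bQ\bP_2=0$. By (F3), with high probability $|\bg^T\bP_i\bQ\bP_j\bg|\le CN$ and $|\bP_i\bg|^2\ge cN$ for $i,j\in\{1,2\}$, and so $|\bw^T\bQ\bw|\le C$. We conclude that
$$\Prob\big(|u|\le\log N,\ |\bv^T\bQ\bv|>C\big)=O(N^{-3}).$$
A union bound over the vectors $\be_\mu$ and $(\be_\mu\pm\be_\nu)/\sqrt2$, followed by polarization, shows that $\|\bQ\|_\infty\le C$ with probability tending to one. \qed

\section{Proof of Theorem \ref{comp}}\label{pfcomp}

Take $\bX^0$ independent of $\bX$, and replace the rows of $\bX$ by those of $\bX^0$ one at a time. At each of the $p$ steps, condition on the other $p-1$ rows. Since the order of the rows does not affect $\Phi$, it suffices to prove
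\begin{equation}\label{onestep}
\E\Phi(\bY^+)-\E^0\Phi(\bY^+)\prec N^{-4/3}
\end{equation}
uniformly over \emph{all} deterministic $\bY$. Here $\bY^+$ is $\bY$ with a row $\bx^T$ appended, which is a row of $\bX$ under $\E$ and standard Gaussian under $\E^0$. Quantities without $+$ refer to $\bY$ and are deterministic. The probability estimates below hold for both laws of $\bx$.

Put $\tau=\Re\tr\bQ$. If $|u|\le\log^3N$, then Lemma \ref{alg}(ii) and (F3) give
\begin{equation}\label{denom}
\bx^T\bQ\bx=\tau(1+\xi+\ii\zeta),\qquad \tau\asymp N,\qquad \xi,\zeta\prec N^{-1/3},
\end{equation}
where $\xi=\bx^T(\Re\bQ/\tau)\bx-1$ and $\zeta=\bx^T(\Im\bQ/\tau)\bx$. We also note from Lemma \ref{alg}(i) that
\begin{equation}\label{rankone}
\|\bQ\be_\mu\be_\nu^T\bQ\|_1=|\bQ\be_\mu|\,|\bQ\be_\nu|\le\Lambda/\eta.
\end{equation}

\subsection{The case $\Lambda>\log^3N$}

If $|u|>\log^3N$, then $|u^+|>\log^3N-1$ by Lemma \ref{alg}(iv). Otherwise $\Lambda=\|\bQ\|_\infty$, and (\ref{update}), (\ref{denom}), (\ref{rankone}) and (F3) give
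$$\|\bQ^+-\bQ\|_\infty\prec\frac\Lambda{N\eta}\prec N^{-1/3}\Lambda.$$
Either way, $\Lambda^+\ge\frac12\log^3N$ with high probability, and then $\Phi(\bY^+)=0$ by (\ref{support}). Since $0\le\Phi\le1$, both expectations in (\ref{onestep}) are $O(N^{-2})$.

\subsection{The case $\Lambda\le\log^3N$}

Call a deterministic matrix $\bA$ \emph{small} if
$$\|\bA\|_\infty\prec N^{-1}\qquad\text{and}\qquad\|\bA\|_1\prec N^{-1/3}.$$
Its real and imaginary parts are then small as well. For real small $\bA$ we call $\bx^T\bA\bx$ a \emph{small form}. By (F3), a small form is $O_\prec(N^{-1/3})$. The matrices
\begin{equation}\label{list}
\eta\bL^*\bL/\tau,\qquad \eta\bL^T\bL/\tau,\qquad \eta\bQ^2/\tau,\qquad \bQ\be_\mu\be_\nu^T\bQ/\tau
\end{equation}
are all small. Indeed, by Lemma \ref{alg}(i), (ii) and the Cauchy--Schwarz inequality, the first three have entries bounded by $\Lambda/\tau$ and trace norm at most $\eta\|\bL\|_F^2/\tau\prec N^{-1/3}$. The last has entries bounded by $\Lambda^2/\tau$, and (\ref{rankone}) bounds its trace norm. In particular $\zeta$ is a small form.

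\paragraph{Expansion of the increments.}
Let $\Delta_\alpha=S_\alpha^+-S_\alpha$ for $0\le\alpha\le q$. By (\ref{update}), (\ref{denom}) and (\ref{list}), with high probability each $\Delta_\alpha$ is the real or imaginary part of
$$\frac{\zeta_1+\ii\zeta_2}{1+\xi+\ii\zeta}$$
for some small forms $\zeta_1,\zeta_2$, with the additional term $\pi^{-1}\arctan(\zeta/(1+\xi))$ when $\alpha=0$. These are fixed functions of $(\xi,\zeta,\zeta_1,\zeta_2)$, analytic near the origin, and they vanish when $\zeta=\zeta_1=\zeta_2=0$. All four variables are $O_\prec(N^{-1/3})$. Hence $\max_\alpha|\Delta_\alpha|\prec N^{-1/3}$, and for $1\le k\le3$,
$$\Delta_{\alpha_1}\cdots\Delta_{\alpha_k}=\mathcal P_{\alpha_1\dots\alpha_k}+O_\prec(N^{-4/3}),$$
where $\mathcal P_{\alpha_1\dots\alpha_k}$ is the Taylor polynomial of degree three in $\xi$ and the small forms. Every monomial of it contains a small form. After substituting $\xi=\bx^T(\Re\bQ/\tau)\bx-1$, we can thus write it as a linear combination, with a bounded number of bounded coefficients, of products
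\begin{equation}\label{prod}
\prod_{j=1}^l\bx^T\bA_j\bx,\qquad 1\le l\le3,\quad \bA_1\text{ small},\quad \|\bA_j\|_\infty\prec N^{-1}.
\end{equation}

\paragraph{Expansion of the test function.}
As a function on $\R^{q+1}$, $\Phi$ satisfies
\begin{equation}\label{deriv}
\sum_{\alpha_1,\dots,\alpha_k}|\partial_{\alpha_1}\cdots\partial_{\alpha_k}\Phi|\le C,\qquad 1\le k\le4.
\end{equation}
This follows from the chain rule, because $\psi$ has no mixed derivatives, $\sum_\alpha|\partial_\alpha^k\psi|\le\psi$, and $\psi\le3$ on the support of $\Phi$. Taylor's formula now gives
\begin{equation}\label{taylor}
\Phi(\bY^+)=\Phi(\bY)+\sum_{k=1}^3\frac1{k!}\sum_{\alpha_1,\dots,\alpha_k}(\partial_{\alpha_1}\cdots\partial_{\alpha_k}\Phi)(\bY)\,\mathcal P_{\alpha_1\dots\alpha_k}+\mathcal R,\qquad \mathcal R\prec N^{-4/3}.
\end{equation}
By (F3) and (\ref{deriv}), the other terms in (\ref{taylor}) have bounded second moments, and hence so does $\mathcal R$. The Cauchy--Schwarz inequality on the exceptional event then shows that $\E|\mathcal R|+\E^0|\mathcal R|\prec N^{-4/3}$. In view of (\ref{deriv}), it remains to show that the two expectations of (\ref{prod}) differ by $O_\prec(N^{-4/3})$.

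\paragraph{Comparison of moments.}
Expand (\ref{prod}) as
$$\sum_{\mu_1,\dots,\mu_{2l}}(\bA_1)_{\mu_1\mu_2}\cdots(\bA_l)_{\mu_{2l-1}\mu_{2l}}\;x_{\mu_1}\cdots x_{\mu_{2l}}.$$
The two expectations of $x_{\mu_1}\cdots x_{\mu_{2l}}$ are bounded. They agree unless every index value occurs at least twice and some value occurs at least three times. In that case there are at most $l-1$ distinct values.

For $l=1$ the difference is therefore zero. For $l=2$ all four indices coincide, and the difference is at most
$$C\sum_\mu|(\bA_1)_{\mu\mu}|\,\|\bA_2\|_\infty\le C\|\bA_1\|_1\|\bA_2\|_\infty\prec N^{-4/3}.$$
For $l=3$, the only case in which third moments appear, there are at most two distinct values. A pair $\mu_1\ne\mu_2$ can then be completed in $O(1)$ ways, and a pair $\mu_1=\mu_2$ in $O(N)$ ways. Since $\sum_{\mu,\nu}|(\bA_1)_{\mu\nu}|\le N\|\bA_1\|_F$, the difference is at most
$$C\Big(\sum_{\mu,\nu}|(\bA_1)_{\mu\nu}|+N\sum_\mu|(\bA_1)_{\mu\mu}|\Big)\|\bA_2\|_\infty\|\bA_3\|_\infty\prec N\|\bA_1\|_1N^{-2}\prec N^{-4/3}.$$
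This proves (\ref{onestep}), and summing over the $p$ rows proves Theorem \ref{comp}. \qed

\end{document}
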